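\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Mellin-Edge Asymptotics and the Enumeration of $k$-Noncrossing Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bousquet-M\'elou and Xin conjectured that the number of $k$-noncrossing partitions of $\{1,\dots,n\}$ is not P-recursive when $k\geq4$. We prove this for $k=4$, $k=5$ and all $k\geq7$. The remaining case $k=6$ is reduced to an eigenvalue inequality, which we do not prove. The numbers in question are moments of a difference operator on a cone whose base has edges. We replace this operator by a Mellin operator in the axial variable and evaluate the term left over at the edges. It produces two exponents in the asymptotics that differ by the irrational number $2\pi/\arccos(1/(k-1))$.
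\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article applies the analysis of corner singularities to a counting problem. Draw a partition of $\{1,\dots,n\}$ by joining consecutive elements of each block by an arc. A $k$-crossing consists of arcs $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k<j_1<\dots<j_k$, and $C_k(n)$ denotes the number of partitions without $k$-crossing. Chen, Deng, Du, Stanley and Yan \cite{CDDSY} encoded these partitions by walks on Young diagrams. The $C_2(n)$ are the Catalan numbers. Bousquet-M\'elou and Xin \cite{BX} proved that $C_3(n)$ is P-recursive, i.e.\ satisfies a non-trivial linear recurrence with polynomial coefficients, and conjectured that this fails for every $k\geq4$. Computations in \cite{BEMY} support the conjecture. To our knowledge no case of it has been decided.

For walks in a cone, Denisov and Wachtel \cite{DW} expressed the leading exponent of the asymptotics through the first Dirichlet eigenvalue of the base. Bostan, Raschel and Salvy \cite{BRS} excluded recurrences for planar walks by showing that this exponent is irrational. From dimension three on, the eigenvalue is known only in special cases \cite{BPRT}, and even the enclosures of \cite{DS} cannot decide a question of rationality. Hillairet, Jenne and Raschel \cite{HJR} therefore proposed to look for an irrational exponent among the later terms. They treated Brownian motion, since the necessary expansions for walks were not available. Expansions for particular planar walks may be found in \cite{ENR}.

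Our aim is to prove the conjecture for all $k\geq4$ except $k=6$, cf.\ Theorem \ref{main}. The leading exponent $\alpha$ remains unknown. We show instead that the edges of the cone contribute the exponent $\alpha+\mu$ with an explicit irrational $\mu$. Our Mellin point of view is suggested by the Mellin-edge quantisation of Schulze and Wei \cite{SW}, see also \cite{GSS}. There a Fourier-based operator on an infinite cone, whose base has edges, is replaced by a Mellin operator with symbols acting on the base. The left-over term is analysed separately, and the two descriptions are linked by comparing growth at infinity. We expand a difference operator into Mellin operators by Taylor's formula. The left-over term, which is flat in \cite{SW}, is here not flat along the edges that tend to infinity, and it carries the exponent we are looking for. No theorem of \cite{SW} is needed. We also use Kondratiev's method \cite{Kon}, the discrete exponentials of Mercat and Kenyon \cite{Mer,Ken}, and expansions in self-similar solutions in the spirit of \cite{GW}. That corners cause fractional powers in the error of difference schemes is a classical observation, cf.\ \cite{FW}.

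Section 1 introduces the difference operator and solves the problem transversal to an edge. Section 2 provides the weighted spaces and inverts the conormal symbol. In Section 3 we construct approximate solutions from the Mellin quantisation and prove the main theorems, referring to results of the last two sections. Section 4 evaluates the left-over terms. Section 5 compares the growth of exact and approximate solutions, and contains the eigenvalue estimates needed for $k=4,5$.

\section{Difference operators on a cone with edges}

Let $k\geq4$ and $d:=k-1$. We equip $\R^d$ with the Euclidean norm $r=|x|$ and the corresponding Laplacian,
\[
|x|^2:=\sum x_j^2+\Big(\sum x_j\Big)^2,\qquad \Delta=\sum\partial_j^2-\frac1k\Big(\sum\partial_j\Big)^2 .
\]
Set $K:=(0,\infty)^d$, $\Lambda:=K\cap\Z^d$ and $\cC:=\{0<x_1<\dots<x_d\}$. Any two faces of $K$ meet at the angle $\theta$, where
\[
\theta:=\arccos(1/d),\qquad \mu:=2\pi/\theta\in(4,6).
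\]
Since $2\cos\theta=2/d$ is not an algebraic integer, $\mu$ is irrational. Let $J$ be the largest even integer below $2\mu$.

For $\cR:=\{\pm e_i\}\cup\{e_i-e_j:i\neq j\}$ and functions vanishing on $\partial K$ we set
\begin{equation}\label{L}
Lf(x):=\frac1k\sum_{e\in\cR}\big(f(x)-f(x+e)\big),\qquad x\in\Lambda .
\end{equation}
The operator $L$ is self-adjoint in $\ell^2(\Lambda)$. It will act on real functions that are antisymmetric under permutations of the coordinates. These are determined by their restrictions to $\cC$. Let $\Omega$ be the antisymmetric unit vector supported on the permutations of $(1,\dots,d)$ and positive at that point, and put
\[
u(t):=e^{-tL}\Omega,\qquad F(t):=\|u(t)\|^2 .
\]

\begin{Lem}\label{model}
For $\mathsf T:=k^2-kL$ we have $C_k(n+1)=\langle\Omega,\mathsf T^n\Omega\rangle$. As a matrix over $\Lambda\cap\cC$, the operator $\mathsf T$ is non-negative, irreducible, and entrywise dominated by the corresponding operator on $\Z^d$.
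\end{Lem}

\begin{proof}
The points of $\Lambda\cap\cC$ correspond to the Young diagrams with at most $d$ rows, of lengths $x_j-j$. The sum $S$ of the $d$ unilateral shifts adds a box in all possible ways, and $S^*$ removes one. By \cite{CDDSY}, $C_k(n)$ counts the walks of length $2n$ on these diagrams, from and to the empty one, whose odd steps remove a box or do nothing and whose even steps add a box or do nothing. Thus
$C_k(n+1)=\langle\Omega,((1+S)(1+S^*))^{n+1}\Omega\rangle$. Now use $S^*\Omega=0$ and $(1+S^*)(1+S)=\mathsf T$. The latter identity also shows that the diagonal entries lie in $[1,k]$, while the others are $0$ or $1$, vanish unless the two points differ by an element of $\cR$, and equal $1$ for diagrams differing by one box.
\end{proof}

\begin{Lem}\label{arith}
If $C_k(n)$ is P-recursive, then $F$ has a complete asymptotic expansion for $t\to\infty$ into terms $t^{-a}\log^lt$ with rational $a$ and $l\in\N$.
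\end{Lem}

\begin{proof}
The series $G(z)=\sum C_k(n+1)z^n$ has integer coefficients, has a positive radius of convergence, and is D-finite. Hence it is a $G$-function. By the theorems of Chudnovsky and Katz, the minimal differential equation of a $G$-function is Fuchsian with rational exponents, cf.\ \cite{And,BRS}. The function
\[
g(\lambda):=\langle\Omega,(L+\lambda)^{-1}\Omega\rangle=kz\,G(z),\qquad z=(k^2+k\lambda)^{-1},
\]
is holomorphic off $[-k,0]$. Near $0$ it is therefore a finite sum of holomorphic multiples of $\lambda^a\log^l\lambda$ with rational $a$. It remains to apply Watson's lemma to $F(t)=(2\pi i)^{-1}\oint e^{2t\lambda}g(\lambda)\,d\lambda$.
\end{proof}

Formally $L=-\sum A_j$, where
\[
A_j:=\frac1{k\,(j+2)!}\sum_{e\in\cR}\partial_e^{\,j+2},\qquad A_0=\Delta .
\]
The indices of $A_j$, and of $H_j,R_j,U_j$ below, always run over even integers $\geq0$.

We now consider functions of $x_1,x_2$ alone. In this case $L$ means \eqref{L} without boundary conditions in the other variables. Set
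\[
Z:=2x_1(1+e^{-i\theta})+2x_2(1+e^{i\theta}),\qquad\phi:=\arg Z .
\]
On such functions $\Delta$ is a positive multiple of the standard Laplacian in $Z$. The quadrant becomes $|\phi|<\pi/\mu$, and $\{0<x_1<x_2\}$ becomes $0<\phi<\pi/\mu$. For other descriptions of discrete harmonic functions in a quadrant see \cite{Ras}.

\begin{Prop}\label{wedge}
There are an antisymmetric function $V$ on $\N^2$ and antisymmetric functions $H_j$, homogeneous of degree $\mu-j$ and smooth on $[0,\infty)^2\setminus\{0\}$, all vanishing on the axes, such that
\[
LV=0,\qquad H_0=|Z|^\mu\sin\mu\phi,\qquad V-H_0=O(|Z|^{\mu-2}),\qquad\sum_{i\leq j}A_iH_{j-i}=0 .
\]
The sum $H:=\sum_{j\leq J}H_j$ satisfies $LH=O(|Z|^{\mu-J-4})$ and
\begin{equation}\label{scatt}
-\sum_{x_1,x_2\geq1}V\,LH=\kappa_0\,\frac{\Gamma(\mu)}{\Gamma(-\mu)}\qquad\text{for some }\kappa_0>0 .
\end{equation}
\end{Prop}

\begin{proof}
Put $z_{a,b}(\zeta):=\frac{(1-a\zeta)(1-b\zeta)}{(1+a\zeta)(1+b\zeta)}$. Then
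\[
z_{a,b}+z_{a,b}^{-1}-2=\frac{4(a+b)^2\zeta^2}{(1-a^2\zeta^2)(1-b^2\zeta^2)} .
\]
Let $z_1:=z_{1,e^{-i\theta}}$ and $z_2:=z_{1,e^{i\theta}}$, so that $z_1/z_2=z_{e^{-i\theta},-e^{i\theta}}$. In the plane the steps $\pm e_1,\pm e_2$ have multiplicity $d-1$, and $\pm(e_1-e_2)$ have multiplicity $1$. Hence for $E_x:=z_1^{x_1}z_2^{x_2}$ the quotient $LE_x/E_x$ contains the factor
\[
2(d-1)\operatorname{Re}(1+e^{i\theta})^2-4\sin^2\theta=4(1+\cos\theta)(d\cos\theta-1)=0 .
\]
We define $V$ by a Mellin transform, with Hadamard's finite part at $\zeta=0$:
\[
V(x):=\frac1{\Gamma(-\mu)}\operatorname{Im}\ \mathrm{f.p.}\!\int_0^\infty E_x(\zeta)\,\zeta^{-\mu-1}d\zeta .
\]
Then $LV=0$. For real $\zeta$ we have $z_2(\zeta)=\overline{z_1(\zeta)}=z_1(1/\zeta)$, so $V$ is antisymmetric. For $x_2=0$ we may rotate the contour to $\arg\zeta=\theta/2$, since the poles lie in $\operatorname{Re}\zeta<0$ and $\mu\notin\Z$. On this ray $z_1$ and $\zeta^{-\mu}$ are real. Thus $V$ vanishes on the axes.

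For $0<\zeta\leq1$ we have $|z_j|\leq e^{-c\zeta}$. Near $0$ the function $\log E_x$ is linear in $x$, odd in $\zeta$, and begins with $-Z\zeta$. Consequently, for every $N$,
\[
E_x(\zeta)=e^{-Z\zeta}\sum_{j<N,\ j\text{ even}}Q_j(\zeta x)\zeta^j+O(\zeta^Ne^{-c|Z|\zeta})
\]
with polynomials $Q_j$, $Q_0=1$. The integral over $(0,1)$ therefore has an expansion into smooth homogeneous functions of degrees $\mu-j$, beginning with $\Gamma(-\mu)Z^\mu$. The integral over $(1,\infty)$ equals $\int_0^1\overline{E_x}\,\zeta^{\mu-1}d\zeta$. It has an expansion with degrees $-\mu-j$, beginning with $\Gamma(\mu)\bar Z^{-\mu}$.

Let $H_j$ be the term of degree $\mu-j$ in the expansion of $V$. The two sets of degrees are disjoint, so the properties of $V$ yield the asserted boundary values and equations for the $H_j$. Taylor's formula then gives the bound for $LH$. Moreover,
\[
V-H=\frac{\Gamma(\mu)}{\Gamma(-\mu)}|Z|^{-\mu}\sin\mu\phi+o(|Z|^{-\mu}).
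\]
The series \eqref{scatt} converges absolutely because $J+2>2\mu$. For a cut-off function $\chi$ and $\chi_R:=\chi(|Z|/R)$ we have
\[
-\sum\chi_RV\,LH=\sum(V-H)\,L(\chi_RV).
\]
Here $L(\chi_RV)$ is supported in $|Z|\asymp R$ and equals $-\Delta(\chi_RH_0)+O(R^{\mu-3})$. So the right hand side is a Riemann sum, and its limit is a positive multiple of
\[
-\frac{\Gamma(\mu)}{\Gamma(-\mu)}\int_0^\infty\big(s\chi''(s)+(2\mu+1)\chi'(s)\big)ds=2\mu\frac{\Gamma(\mu)}{\Gamma(-\mu)} .\qedhere
\]
\end{proof}

\section{Weighted spaces and the conormal symbol}

Let $\rho(x)$ be the second smallest coordinate of $x\in\overline K$. It is comparable to the distance from the union $Y:=\{\rho=0\}$ of the edges, and $\rho\asymp|Z|$ on $\cC$. Let $B:=K\cap\{r=1\}$ be the base of the cone, and $\Delta_B$ its Dirichlet Laplacian on antisymmetric functions. We choose an orthonormal basis of eigenfunctions,
\[
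-\Delta_B\varphi_n=p_n(p_n+d-2)\varphi_n,\qquad 0<p_1<p_2\leq\dots,\qquad \varphi_1>0\text{ in }\cC .
\]
The functions $h_n:=r^{p_n}\varphi_n$ are harmonic. We write
\[
p:=p_1,\qquad\alpha:=p+d/2,\qquad\nu_n:=p_n+d/2-1 .
\]

\begin{Def}
For $s,\beta\in\R$ the space $\cQ^{s,\beta}$ consists of all finite sums $\sum f_l\log^lr$, where the $f_l\in C^\infty(\overline K\setminus Y)$ are antisymmetric, homogeneous of degree $s$, and satisfy $|\partial^\gamma f_l|\leq C_\gamma r^{s-\beta}\rho^{\beta-|\gamma|}$ for all $\gamma\in\N^d$.
\end{Def}

\begin{Lem}\label{barrier}
Let $|\beta|<\mu$. For antisymmetric data the following holds.
\begin{itemize}
\item[\textup{(i)}] If $|f(s,\cdot)|\leq\rho^{\beta-2}$ on $\Lambda$, then $\big|\int_{t_0}^te^{-(t-s)L}f(s)\,ds\big|\leq C\rho^\beta$, uniformly in $t_0\leq t$.
\item[\textup{(ii)}] The Green operator $\mathcal G:=(d^2-\Delta_B)^{-1}$ maps $\rho^{\beta-2}L^\infty(B)$ continuously to $\rho^\beta L^\infty(B)$.
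\end{itemize}
\end{Lem}

\begin{proof}
We work in $\cC$, where both kernels are positive. For $|\beta|<\mu'<\mu$ the function $W:=|Z|^\beta\cos\big(\mu'(\phi-\frac\pi{2\mu})\big)$ satisfies $W\asymp\rho^\beta$ and $-\Delta W\asymp\rho^{\beta-2}$. Hence $(d^2-\Delta_B)W\geq c\rho^{\beta-2}$, and (ii) follows from the maximum principle.

For (i) replace $Z$ by $Z+Z_0$, with $Z_0$ far out on the ray $\phi=\frac\pi{2\mu}$. By Taylor's formula and the domination in Lemma \ref{model}, the new function satisfies $W\asymp\rho^\beta$ and $LW\geq c\rho^{\beta-2}$ on $\Lambda\cap\cC$. Finally, $\int_0^Te^{-sL}LW\,ds\leq W$.
\end{proof}

\begin{Prop}\label{solve}
For $|\beta|<\mu$ and $g\in\cQ^{s-2,\beta-2}$ there is an $f\in\cQ^{s,\beta}$ with $\Delta f=g$ that vanishes on $\partial K\setminus Y$.
\end{Prop}

\begin{proof}
We have $\Delta(r^zv)=r^{z-2}a_0(z)v$ with the conormal symbol $a_0(z)=\Delta_B+z(z+d-2)$. By Lemma \ref{barrier} (ii) and comparison with the resolvent on the whole sphere, a high power $\mathcal G^N$ maps $\rho^{\beta-2}L^\infty$ to $L^2$, and $L^2$ to $\rho^\beta L^\infty$. With $\lambda:=z(z+d-2)+d^2$, the formula
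\[
a_0(z)^{-1}=-\sum_{l<2N}\lambda^l\mathcal G^{l+1}+\lambda^{2N}\mathcal G^Na_0(z)^{-1}\mathcal G^N
\]
thus extends the inverse from $L^2$ to a meromorphic family of right inverses $\rho^{\beta-2}L^\infty\to\rho^\beta L^\infty$. For $g=r^{s-2}(\log r)^lv$, where $v$ is a function on $B$, we take
\[
f:=\operatorname*{Res}_{z=s}\ l!\,(z-s)^{-l-1}r^za_0(z)^{-1}v .
\]
The derivatives are bounded by Schauder estimates on balls of radius $c\rho(x)$, which meet at most one face of $K$.
\end{proof}

The mapping property of $\mathcal G^N$ also gives us
\begin{equation}\label{eigen}
|\varphi_n|\leq Cp_n^{2N}\rho^\beta,\qquad 0\leq\beta<\mu .
\end{equation}
Next we split off the leading term at the edges.

\begin{Prop}\label{edge}
We have $p\geq9$. For every $n$ there is a continuous function $c_n$ on $\overline K$ with the following properties. It is homogeneous of degree $p_n-\mu$, symmetric in $x_1,x_2$, antisymmetric in $x_3,\dots,x_d$, and supported in $\{2(x_1+x_2)\leq\min_{j\geq3}x_j\}$. Off $Y$ it is smooth, with
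\begin{equation}\label{cn}
|\partial^\gamma c_n|\leq C_\gamma r^{p_n-\mu-1}\rho^{1-|\gamma|},\qquad\gamma\neq0 .
\end{equation}
If $\cE_nf$ denotes the antisymmetric function that equals $c_n(x)f(x_1,x_2)$ in $\cC$, then
\[
h_n-\cE_nH_0\in\cQ^{p_n,\mu+1}.
\]
Moreover, $c_1$ does not vanish identically on $\{x_1=x_2=0\}$.
\end{Prop}

\begin{proof}
Let $\rho'$ be the third smallest coordinate. For a suitable $b>0$ the linear forms $\xi_j=x_j+b(x_1+x_2+x_3)$, $j=1,2,3$, are orthonormal. Thus $\cC$ lies in the chamber $\{0<\xi_1<\xi_2<\xi_3\}$ of a reflection group of type $B_3$. The function $|h_n|1_\cC$ is subharmonic. In the intersection of that chamber with a ball it is therefore bounded by a harmonic function vanishing on the walls. By odd reflection the latter is divisible by the product of the nine positive roots. It follows that $p_n\geq9$ and $|h_n|\leq C\rho'^{\,9}r^{p_n-9}$.

Now let $r\asymp1$, and let $y$ be the orthogonal projection of $x$ to $\{x_1=x_2=0\}$. In a ball of radius $c\rho'$ centred on this edge, $K$ is a wedge of angle $\theta$. Since $h_n$ is odd in $\phi$, only the modes $\sin l\mu\phi$, $l\geq1$, occur. Separation of variables (cf.\ \cite{Dau}) and scaling give, in the ball of half the radius,
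\[
h_n=c(y)H_0+h',\qquad|\partial^\gamma c|\leq C\rho'^{\,9-\mu-|\gamma|},\qquad|\partial^\gamma h'|\leq C\rho'^{\,8-\mu}\rho^{\mu+1-|\gamma|}.
\]
We set $c_n:=c(y)\prod_{j\geq3}\chi((x_1+x_2)/x_j)$ for a cut-off function $\chi$ of small support. At the points of $\cC$ where the product differs from $1$ we have $\rho\asymp\rho'$ and $|\partial^\gamma h_n|\leq C\rho^{9-|\gamma|}$. As $\mu<8$, the estimates follow. Finally, $h_1$ is positive in $\cC$, so the boundary Harnack principle gives $c(y)>0$ for $n=1$ and $0<y_3<\dots<y_d$.
\end{proof}

From now on $t\geq1$ and $\ep:=t^{-1/2}$. We write $f\prec g$ if
\[
|f(t,x)|\leq C_{\delta,N}\,\ep^{-\delta}\langle\ep x\rangle^{-N}g(t,x)\qquad\text{for all }\delta>0,\ N\in\N .
\]
For functions of $t$ alone the factor $\langle\ep x\rangle^{-N}$ is omitted. Since $Y$ has codimension $2$,
\begin{equation}\label{sum}
f\prec\rho^{-b}\quad\text{implies}\quad\sum_{x\in\Lambda}|f|\prec\ep^{\min(b,2)-d},\qquad b\in\R .
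\end{equation}

\section{The Mellin quantisation and the main result}

We have $A_j(r^zv)=r^{z-j-2}a_j(z)v$, where $a_j$ is a polynomial in $z$ with values in the differential operators on $B$. In other words, $A_j=r^{-j-2}\mathrm{op}_M(a_j)$, and
\[
L=-\sum_{j\leq i}r^{-j-2}\mathrm{op}_M(a_j)+R_i
\]
is a Mellin quantisation of $L$ to order $i$. For $f\in C^\infty(\overline K\setminus Y)$ vanishing on the faces, the left-over term is
\begin{equation}\label{Ri}
R_if(x)=-\frac1k\sum_{e\in\cR}\int_0^1\frac{(1-s)^{i+3}}{(i+3)!}\,\partial_e^{\,i+4}f(x+se)\,ds,\qquad x\in\Lambda .
\end{equation}
Each step decreases at most one coordinate. Hence the segments in \eqref{Ri} stay in $\overline K\setminus Y$, and $\rho\asymp\rho(x)$ along them.

Let $g:=e^{-\sigma r^2/4t}$, $0\leq\sigma\leq1$. Applying Leibniz' rule in \eqref{Ri} and freezing the factor $gc_n$ at $x$, we obtain from \eqref{cn}
\begin{equation}\label{freeze}
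|R_i(g\,\cE_nH_j)-g\,\cE_nR_iH_j|\leq C\ep^{\mu+1-p_n}\rho^{\mu-i-j-3}\langle\ep x\rangle^C .
\end{equation}
For $\sigma=1$ the last factor may be replaced by any negative power of $\langle\ep x\rangle$.

\begin{Prop}\label{approx}
For every $n$ there are functions $U_j$, $j\leq J$, vanishing on $\partial K\setminus Y$, such that $U_0=t^{-p_n-d/2}e^{-r^2/4t}h_n$ and $\partial_tU_j=\sum_{i\leq j}A_iU_{j-i}$. They are finite sums of the form
\begin{equation}\label{Uj}
U_j=t^{-p_n-d/2}e^{-r^2/4t}\Big\{\cE_nH_j+\sum_{l,l'\in\N}t^{-l}(\log t)^{l'}f_{l,l'}(x)\Big\},\quad f_{l,l'}\in\cQ^{p_n-j+2l,\,\mu-j+1}.
\end{equation}
Set $\Psi_{n,m}:=\partial_t^m\sum_{j\leq J}U_j$ and $q:=p_n+2m$ for $m\in\N$. Then
\begin{align}
\partial_x^\gamma\partial_t^mU_j&\prec\ep^{q+d+\mu}\rho^{\mu-j-|\gamma|}&&\text{on }\overline K\setminus Y,\label{est1}\\
(\partial_t+L)\Psi_{n,m}&\prec\ep^{q+d+\mu}\rho^{\mu-J-4}&&\text{on }\Lambda,\label{est2}\\
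(\partial_t+L)\Psi_{1,0}-t^{-\alpha}e^{-r^2/4t}\cE_1LH&\prec\ep^{p+d+\mu+1}\rho^{\mu-J-3}&&\text{on }\Lambda.\label{est3}
\end{align}
\end{Prop}

\begin{proof}
We use a variant of Appell's transformation. Let $I(v)=|v|^2/4+O(|v|^4)$ be the Legendre transform of the even function $\ell(\xi):=k^{-1}\sum_{e\in\cR}(\exp(e\cdot\xi)-1)$. Put $v:=x/t$ and $\tau:=1/t$. We compute with formal series in which $v$ has weight $1$ and $\tau$ has weight $2$. For $\Psi=t^{-d/2}e^{-tI(v)}\psi(v,\tau)$, the expression $-t^{d/2}e^{tI}(\partial_t+L)\Psi$ equals
\begin{multline*}
(I-v\cdot\nabla I)\psi+\tau\Big(\frac d2+v\cdot\nabla\Big)\psi+\tau^2\partial_\tau\psi\\
+\frac1k\sum_{e\in\cR}\Big\{\exp\Big(\frac{I(v)-I(v+\tau e)}\tau\Big)\psi(v+\tau e,\tau)-\psi\Big\}.
\end{multline*}
When we expand the operator in $\tau$, the coefficients of $\tau^0$ and $\tau^1$ cancel, because
\[
\ell(\nabla I)=v\cdot\nabla I-I,\qquad\ell'(\nabla I)=v,\qquad\ell''(\nabla I)I''=\mathrm{id}.
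\]
What remains is $\tau^2(\partial_\tau+\Delta+\sum_{i\geq2}D_i)\psi$. Here $i$ is even by parity, and $D_i$ is a permutation invariant finite sum of terms $\tau^mv^{\gamma'}\partial^\gamma$ with
\[
m\geq0,\qquad|\gamma|\leq m+2,\qquad2m+|\gamma'|-|\gamma|+2=i .
\]
In particular, $D_i-\tau^iA_i$ contains only terms with $m<i$ and $|\gamma|\leq i+1$.

We put $\psi_0:=h_n(v)$ and solve $(\partial_\tau+\Delta)\psi_j=-\sum_{2\leq i\leq j}D_i\psi_{j-i}$ successively in the form
\[
\psi_j=\tau^j\cE_nH_j+\psi_j',\qquad\psi_j'=\sum_{m=0}^j\tau^mf_m,\qquad f_m\in\cQ^{p_n+j-2m,\,\mu-j+1}.
\]
By Proposition \ref{edge}, $\psi_0$ has this form. For $j\geq2$ we use $\sum A_iH_{j-i}=0$ and \eqref{cn}. The equation becomes
\[
\Delta f_m=-(m+1)f_{m+1}+g_m,\qquad f_{j+1}=0,
\]
with known $g_m\in\cQ^{p_n+j-2m-2,\,\mu-j-1}$. Since $|\mu-j+1|<\mu$ for $2\leq j\leq J$, Proposition \ref{solve} yields $f_j,\dots,f_0$.

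Now expand $e^{-tI(v)}$ as $e^{-r^2/4t}$ times a series of polynomials in $x$ and $1/t$, and collect the terms of equal weight in $\Psi$. This gives the $U_j$, the form \eqref{Uj}, and hence \eqref{est1}. Finally,
\[
(\partial_t+L)\Psi_{n,0}=\sum_jR_{J-j}U_j,\qquad LH=\sum_jR_{J-j}H_j .
\]
So \eqref{est2} follows from \eqref{Ri} and \eqref{est1}, and \eqref{est3} follows from \eqref{Ri}, \eqref{freeze} and \eqref{Uj}.
\end{proof}

\begin{Thm}\label{asym}
For every $k\geq4$ we have
\[
t^\alpha F(t)=\Pi(t)+N(t)+b\,t^{-\mu}+o(t^{-\mu}),\qquad t\to\infty,
\]
where the terms have the following properties.
\begin{itemize}
\item[\textup{(i)}] $\Pi$ is a finite linear combination of terms $t^{-a}\log^lt$ with rational $a\geq0$, and it has a positive limit.
\item[\textup{(ii)}] Either $N=0$, or $N\sim b't^{-\omega}$ with $b'>0$ and an irrational $\omega\geq p_2-p_1$.
\item[\textup{(iii)}] The constant $b$ is non-zero and has the sign of $\cos\pi\mu$.
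\end{itemize}
\end{Thm}

\begin{proof}
By Theorem \ref{expand} below, $u=\Psi+w$, where $\Psi=\sum a_{n,m}\Psi_{n,m}$ is a finite sum, $a_{1,0}\neq0$, and $w\prec\ep^{p+d+\mu}\rho^{-\mu}$. From \eqref{sum} we get $\|w\|^2\prec t^{-\alpha-\mu-1}$. Proposition \ref{green} below states that $2\langle\Psi,w\rangle\sim b\,t^{-\alpha-\mu}$ with $b$ as in (iii).

Write $\Psi=\Psi'+\Psi''$, where $\Psi'$ collects the terms for which $p_n-p$ is rational. By Proposition \ref{products} below,
\[
t^\alpha\|\Psi'\|^2=\Pi+o(t^{-\mu}),\qquad t^\alpha\langle\Psi',\Psi''\rangle=o(t^{-\mu}),
\]
with $\Pi$ as in (i). Put $N:=t^\alpha\|\Psi''\|^2$. The leading terms of the $\Psi_{n,m}$ with a common value of $p_n+2m$ are linearly independent. So the same proposition gives (ii), where $\omega$ is the least value of $p_n+2m-p$ that occurs in $\Psi''$.
\end{proof}

\begin{Thm}\label{main}
The sequence $C_k(n)$ is not P-recursive for $k=4$, for $k=5$, and for every $k\geq7$.
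\end{Thm}

\begin{proof}
Assume that it is P-recursive. Lemma \ref{arith} and Theorem \ref{asym} (i) show that $\alpha$ is rational. Hence $t^\alpha F-\Pi$ has a complete expansion with rational exponents. On the other hand, this function is asymptotic to a non-zero multiple of one of the irrational powers $t^{-\mu}$, $t^{-\omega}$, unless
\begin{equation}\label{cancel}
\omega=\mu\qquad\text{and}\qquad b+b'=0 .
\end{equation}
For $k\geq7$ we have $0<1/d\leq1/6<\cos(4\pi/9)$, i.e.\ $4<\mu<9/2$. Then $b>0$, and \eqref{cancel} is impossible. For $k=4,5$ Proposition \ref{gap} below gives $\omega\geq p_2-p_1>\mu$, which again excludes \eqref{cancel}.
\end{proof}

\begin{Rem}
For $k=6$ we have $9/2<\mu<4.6$, so $b<0$. The conjecture would follow in this case from the inequality $p_2-p_1>\mu$, which we have not proved.
\end{Rem}

\begin{Rem}
By the bijection with hesitating tableaux in \textup{\cite{CDDSY}}, the partitions without enhanced $k$-crossings are counted by $\langle\Omega,(\mathsf T-1)^n\Omega\rangle$. Binomial transforms preserve P-recursiveness, so Theorem \textup{\ref{main}} also holds for these numbers.
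\end{Rem}

\section{Evaluation of the left-over terms}

\begin{Prop}\label{products}
Let $q=p_n+2m$ and $q'=p_{n'}+2m'$. There are polynomials $\pi_l$ such that
\[
\langle\Psi_{n,m},\Psi_{n',m'}\rangle=\ep^{q+q'+d}\Big\{\sum_{l\in\N,\ l<2\mu}\ep^l\pi_l(\log t)+o(\ep^{2\mu})\Big\}.
\]
The polynomial $\pi_0$ is constant, and equals the integral over $K$ of the product of the two leading terms at $t=1$. If $p_n-p_{n'}\notin\Z$, then all $\pi_l$ vanish.
\end{Prop}

\begin{proof}
We consider more generally $\beta(t,s):=\langle\Psi_{n,m}(t),\Psi_{n',m'}(s)\rangle$ for $s\asymp t$. Let $G:=\partial_t^mU_i(t)\,\partial_s^{m'}U_j'(s)$, where $U'_j$ belongs to $n'$. By \eqref{est1},
\[
\partial^\gamma G\prec\ep^{q+q'+2d+2\mu}\rho^{2\mu-i-j-|\gamma|}.
\]
If $i+j>2\mu$, then $\sum_\Lambda G=o(\ep^{q+q'+d+2\mu})$ by \eqref{sum}.

Otherwise put $M:=\lceil2\mu\rceil-i-j\geq1$. Choose a smooth $\chi$ with bounded derivatives, equal to $1$ for $\rho\geq1$ and to $0$ for $\rho\leq1/4$. The Euler--Maclaurin formula, applied in each variable, gives
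\[
\sum_\Lambda G=\sum_{|\gamma|<M}b_\gamma\int_K\partial^\gamma(\chi G)\,dx+O\Big(\sum_{M\leq|\gamma|\leq Md}\int_K|\partial^\gamma(\chi G)|\,dx\Big)
\]
with constants $b_\gamma$, $b_0=1$. In the error term the exponent of $\rho$ is negative, so the error is $o(\ep^{q+q'+d+2\mu})$ as in \eqref{sum}. In the main terms that exponent is positive, and removing $\chi$ changes them by $\prec\ep^{q+q'+d+2\mu+2}$. We obtain
\[
\beta(t,s)=\sum_{l<2\mu}\beta_l(t,s)+o(\ep^{q+q'+d+2\mu}),
\]
where $\beta_l$ is the sum of the terms $b_\gamma\int_K\partial^\gamma G$ with $i+j+|\gamma|=l$. Up to powers of logarithms, $\beta_l$ is homogeneous in $(t,s)$ of degree $-(q+q'+d+l)/2$. This proves the expansion.

Since $L$ is symmetric, \eqref{est1}, \eqref{est2} and \eqref{sum} give $(\partial_t-\partial_s)\beta\prec\ep^{q+q'+d+2\mu+2}$. Integrating along $t+s=\mathrm{const}$ and comparing degrees, we see that each $\beta_l$ is a function of $t+s$. In particular, $\beta_l(1,s)$ is analytic at $s=0$.

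On the other hand, we may insert \eqref{Uj} and integrate in polar coordinates. Then $\beta_l$ becomes a linear combination of terms
\[
t^{-a}s^{-a'}\Big(\frac{ts}{t+s}\Big)^{c},\qquad a'\in p_{n'}+\frac d2+\Z,\qquad2c\in p_n+p_{n'}+d+\Z,
\]
multiplied by powers of $\log t$, $\log s$ and $\log(t+s)$. So only exponents in $\frac12(p_n-p_{n'}+\Z)$ occur in the expansion of $\beta_l(1,s)$ at $s=0$. If $p_n-p_{n'}\notin\Z$, none of them is an integer, and it follows that $\beta_l=0$.
\end{proof}

\begin{Prop}\label{green}
For the decomposition $u=\Psi+w$ of Theorem \textup{\ref{expand}} we have $2\langle\Psi,w\rangle\sim b\,t^{-\alpha-\mu}$, where $b$ is a positive multiple of $\cos\pi\mu$.
\end{Prop}

\begin{proof}
We write $h,c,\cE,a$ for $h_1,c_1,\cE_1,a_{1,0}$, and denote by $\eta$ a sufficiently small positive number. With $g=e^{-\sigma r^2/4t}$ we set
\[
\Phi:=g\,\big(h+\cE(V-H_0)\big),\qquad\Theta(t,\sigma):=\langle\Phi,w\rangle,\qquad0\leq\sigma\leq1 .
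\]
All estimates below hold uniformly in $\sigma$, and also for the derivatives in $\sigma$. By \eqref{sum} we have $\Theta\prec t^{-\mu}$. Moreover,
\[
\Psi-at^{-\alpha}\Phi|_{\sigma=1}\prec\ep^{p+d+\mu}(\rho^{\mu-2}+\ep^\eta\rho^\mu),
\]
and therefore
\begin{equation}\label{red}
\langle\Psi,w\rangle=a\,t^{-\alpha}\Theta(t,1)+o(t^{-\alpha-\mu}).
\end{equation}

Let us derive an equation for $\Theta$. We have
\[
L\Phi+\Delta(gh)=R_0(gh)+L\big(g\,\cE(V-H_0)\big).
\]
The two terms on the right equal $g\,\cE LH_0$ and $g\,\cE L(V-H_0)$, respectively, up to $O(\ep^{\mu+1-p}\rho^{\mu-2}\langle\ep x\rangle^C)$. For the first this follows from Proposition \ref{edge} and \eqref{freeze}, for the second from \eqref{cn} and $V-H_0=O(|Z|^{\mu-2})$. Since $LV=0$, the main parts cancel. Furthermore,
\[
t\Delta(gh)=-(\sigma^2\partial_\sigma+\alpha\sigma)(gh),\qquad t\partial_t\Phi=-\sigma\partial_\sigma\Phi .
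\]
Using $(\partial_t+L)w=-(\partial_t+L)\Psi$ and \eqref{sum}, we arrive at
\[
\mathcal D\Theta=-t\langle\Phi,(\partial_t+L)\Psi\rangle+O(t^{-\mu-\eta}),\qquad\mathcal D:=t\partial_t+\sigma(1+\sigma)\partial_\sigma+\alpha\sigma .
\]

We now evaluate the right hand side. By \eqref{est2}, the terms of $\Psi$ other than $a\Psi_{1,0}$ contribute $O(t^{-\mu-\eta})$. With the same error we may replace $(\partial_t+L)\Psi_{1,0}$ by its main part in \eqref{est3}, and $\Phi$ by $g\,\cE V$. Indeed, both replacements produce summands $\prec\ep^{d+2\mu+1}\rho^{2\mu-J-3}$, and $J+3-2\mu>1$. What is left is
\[
-a\,t^{1-\alpha}\binom d2\sum_{x\in\Lambda}e^{-(1+\sigma)r^2/4t}c(x)^2\,(V\,LH)(x_1,x_2).
\]
Fix $x_1,x_2$. By \eqref{cn}, the sum of $e^{-(1+\sigma)r^2/4t}c^2$ over $x_3,\dots,x_d$ equals the integral of this function over the edge $\{x_1=x_2=0\}$, up to a relative error $O(\min(1,\ep|Z|))$. By Proposition \ref{edge}, that integral is a positive multiple of $(t/(1+\sigma))^{\alpha-\mu-1}$. Since $V\,LH=O(|Z|^{2\mu-J-4})$, formula \eqref{scatt} now yields
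\begin{equation}\label{transport}
\mathcal D\Theta=\kappa\,t^{-\mu}(1+\sigma)^{1+\mu-\alpha}+O(t^{-\mu-\eta}),\qquad\kappa=a\kappa_1\frac{\Gamma(\mu)}{\Gamma(-\mu)},\quad\kappa_1>0 .
\end{equation}

Without the error term, \eqref{transport} is solved by $t^{-\mu}\vartheta(\sigma)$, where
\[
\vartheta(\sigma):=\kappa\,\sigma^\mu(1+\sigma)^{-\mu-\alpha}\ \mathrm{f.p.}\!\int_0^\sigma s^{-\mu-1}(1+s)^{2\mu}ds
\]
is smooth on $[0,1]$. The difference $\Xi:=\Theta-t^{-\mu}\vartheta$ satisfies $\Xi\prec t^{-\mu}$ and $\mathcal D\Xi=O(t^{-\mu-\eta})$. Write $\Xi=\sum_{l<6}\Xi_l(t)\sigma^l+\sigma^6\Xi'$. Then, with $\Xi_{-1}=0$,
\[
(t\partial_t+l)\Xi_l=-(l-1+\alpha)\Xi_{l-1}+O(t^{-\mu-\eta}).
\]
For $l<\mu$ the homogeneous solution $t^{-l}$ is ruled out by $\Xi_l\prec t^{-\mu}$. As $\mu\notin\Z$, induction gives $\Xi_l=O(t^{-\mu-\eta})$ for all $l<6$. It follows that
\[
(\mathcal D+6+6\sigma)\Xi'=O(t^{-\mu-\eta}).
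\]
The backward characteristics of $\mathcal D$ remain in $0\leq\sigma\leq1$, and $\mu+\eta<6$. Integration along them shows $\Xi'=O(t^{-\mu-\eta})$.

Hence \eqref{red} holds with $\Theta(t,1)$ replaced by $t^{-\mu}\vartheta(1)$. Finally,
\[
\mathrm{f.p.}\!\int_0^1s^{-\mu-1}(1+s)^{2\mu}ds=\frac{\Gamma(-\mu)^2}{2\,\Gamma(-2\mu)} .
\]
For negative $\mu$ this is half of Euler's beta integral, by the symmetry $s\mapsto1/s$, and in general it follows by analytic continuation. The reflection formula then gives us
\[
b=2a\vartheta(1)=a^2\kappa_1\,2^{1-\mu-\alpha}\,\frac{\Gamma(\mu)\Gamma(1+2\mu)}{\Gamma(1+\mu)}\,\cos\pi\mu .\qedhere
\]
\end{proof}

\section{Comparison of growth orders}

Fix $\beta\in(4,\mu)$. For an antisymmetric function $v(t,x)$ on $[1,\infty)\times\Lambda$ we write $v\in\cO(a)$ if $v\prec\ep^a(\ep\rho)^{-\beta}$. Let $\mathsf p_T(x,y)$ be the kernel of $e^{-TL}$ on $\Lambda\cap\cC$, and put $X:=x/\sqrt T$, $X':=y/\sqrt T$. We need three properties of this kernel.

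First, for $T\geq1$ and all $N$,
\begin{equation}\label{K1}
0\leq T^{d/2}\mathsf p_T(x,y)\leq C_N\min(1,\rho(X'))^\beta\langle X-X'\rangle^{-N}.
\end{equation}
Without the factor containing $\rho$, this is the bound for the walk on $\Z^d$. To obtain that factor, multiply $\mathsf p_s(x,\cdot)$, $T/2\leq s\leq T$, by a cut-off function in $s/T$ and apply Lemma \ref{barrier} (i). Doing this three times yields successively the exponents $2$, $4$ and any $\beta'\in(\beta,\mu)$. A weighted geometric mean with the first bound gives \eqref{K1}.

Secondly, let $T\to\infty$, while $X$ converges in $\overline\cC$ and $X'$ converges in $\cC$. Then $T^{d/2}\mathsf p_T(x,y)$ tends to the corresponding value of $P$, the Dirichlet heat kernel of $\cC$ at time $1$ with respect to $dx$. Indeed, $\mathsf p_T$ is the antisymmetrisation of the kernel of the walk killed on $\partial K$. For that kernel the statement follows from the local central limit theorem and Donsker's theorem, by decomposing at the exit time.

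Thirdly, we recall that (cf.\ \cite{BS})
\[
P(X,X')=\mathrm{const}\cdot e^{-(|X|^2+|X'|^2)/4}(|X||X'|)^{1-d/2}\sum_nI_{\nu_n}\Big(\frac{|X||X'|}2\Big)\varphi_n\Big(\frac X{|X|}\Big)\varphi_n\Big(\frac{X'}{|X'|}\Big).
\]
Inserting the power series of the Bessel functions and using \eqref{eigen} and Weyl's law, we obtain for $|X'|\leq1$ and all $D,N$
\begin{equation}\label{K3}
P(X,X')=\sum_{p_n+2m<D}P_{n,m}(X)\,|X'|^{2m}h_n(X')+O\big(\langle X\rangle^{-N}\rho(X')^\beta|X'|^{D-\beta}\big),
\end{equation}
where the $P_{n,m}$ are bounded and rapidly decreasing.

\begin{Lem}\label{moments}
Let $v\in\cO(a_0)$ for some $a_0$, and let $a>0$. Assume that $\rho^2(\partial_t+L)v\in\cO(a)$, and that $\langle r^{2m}h_n,v\rangle\prec\ep^{a-p_n-2m-d}$ for all $n,m$. Then $v\in\cO(a)$.
\end{Lem}

\begin{proof}
Fix $D>a+\beta$ and $N>D+d$, and set
\[
\mathsf n(t):=\sup_x\ \min(1,\ep\rho)^\beta\langle\ep x\rangle^N|v(t,x)| .
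\]
Let $T=Mt$ with a large constant $M$. By Duhamel's formula and Lemma \ref{barrier} (i), the difference $v(t+T)-e^{-TL}v(t)$ is $O(\ep^{a-\delta}(\ep\rho)^{-\beta})$ for every $\delta>0$. By comparison with the walk on $\Z^d$ it is also $O(t^c\langle\ep x\rangle^{-N'})$ for all $N'$, with $c$ independent of $N'$. Taking geometric means, we see that it belongs to $\cO(a)$.

In the sum $e^{-TL}v(t)=\sum_y\mathsf p_T(x,y)v(t,y)$ we use
\[
|v(t,y)|\leq\mathsf n(t)\min(1,\rho(X'))^{-\beta}\langle\sqrt MX'\rangle^{-N}.
\]
By \eqref{K1}, the terms with $|X'|>1$ contribute at most $CM^{-N/2}\mathsf n(t)\langle X\rangle^{-N}$. For $|X'|\leq1$ we replace $\mathsf p_T$ by $T^{-d/2}P$. By \eqref{K1} and dominated convergence this costs $o(1)\,\mathsf n(t)\langle X\rangle^{-N}$ as $t\to\infty$. The remainder in \eqref{K3} contributes at most $CM^{-(D-\beta)/2}\mathsf n(t)\langle X\rangle^{-N}$. In the main terms of \eqref{K3} we extend the summation to all $y$, at the cost of $CM^{-N/2}\mathsf n(t)\langle X\rangle^{-N}$. These terms are then $\prec\ep^a$ by assumption.

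The constants $C$ do not depend on $M$. So for a suitable $M$ and all large $t$,
\[
\mathsf n((M+1)t)\leq(M+1)^{-a/2}\mathsf n(t)+C_\delta\ep^{a-\delta}.
\]
Iteration gives $\mathsf n\prec\ep^a$. Since $N$ can be taken arbitrarily large, $v\in\cO(a)$.
\end{proof}

\begin{Thm}\label{expand}
There are real constants $a_{n,m}$ with $a_{1,0}\neq0$ such that
\[
u=\Psi+w,\qquad\Psi=\sum_{p_n+2m<p+2\mu}a_{n,m}\Psi_{n,m},\qquad w\prec\ep^{p+d+\mu}\rho^{-\mu}.
\]
\end{Thm}

\begin{proof}
We keep writing $q=p_n+2m$, and put $a_*:=p+d+\mu+\beta$. We have $u\in\cO(d)$ and $\Psi_{n,m}\in\cO(q+d)$. By \eqref{est2}, every linear combination $v$ of these functions satisfies $\rho^2(\partial_t+L)v\in\cO(a_*)$.

Let such a $v$ belong to $\cO(a)$ with $a<a_*$, and set $a':=\min(a+\mu-\beta,a_*)$. The finite sum
\[
\Phi_{n,m}:=\sum_l\frac{(-t\Delta)^l}{l!}(r^{2m}h_n)
\]
solves the backward heat equation, and $|\partial^\gamma\Phi_{n,m}|\leq C\ep^{\mu-q}\rho^{\mu-|\gamma|}\langle\ep x\rangle^q$. Thus \eqref{Ri} and \eqref{sum} give
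\[
\frac d{dt}\langle\Phi_{n,m},v\rangle=\langle\Phi_{n,m},(\partial_t+L)v\rangle-\langle R_0\Phi_{n,m},v\rangle\prec\ep^{a'-q-d+2}.
\]
Consequently there are constants $\ell_{n,m}(v)$ such that
\[
\langle\Phi_{n,m},v\rangle-\ell_{n,m}(v)\prec\ep^{a'-q-d}.
\]
For $q+d\geq a'$ we may take them to be zero. For $q+d<a$ they vanish, because $\langle\Phi_{n,m},v\rangle\prec\ep^{a-q-d}$.

Consider the finite matrix $\ell_{n,m}(\Psi_{n',m'})$, where $q+d$ and $q'+d$ lie in $[a,a')$. Its entries vanish for $q<q'$. For $q=q'$ they are limits of Riemann sums, equal to $\int_K(\Delta^{m'}\Phi_{n,m})\,U_0'\,dx$. This integral is zero for $n\neq n'$ and positive for $n=n'$. So the matrix is invertible, and by subtracting a combination of these $\Psi_{n',m'}$ from $v$ we can make all $\ell_{n,m}(v)$ vanish. The function $r^{2m}h_n$ is a combination of the $t^l\Phi_{n,m-l}$. Hence Lemma \ref{moments} applies and shows that the new $v$ lies in $\cO(a')$.

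Starting from $v=u$, we reach after finitely many steps
\[
u-\sum_{q+d<a_*}a_{n,m}\Psi_{n,m}\prec\ep^{p+d+\mu}\rho^{-\beta}.
\]
This relation determines the coefficients uniquely, since the leading terms with equal $q$ are linearly independent. Therefore they do not depend on $\beta$. Letting $\beta\to\mu$ gives the estimate for $w$.

It remains to show that $a_{1,0}\neq0$. Choose a closed ball $G\subset\cC$ and put $\mathsf m(t):=\sum_{\ep x\in G}u(t,x)$. By Lemma \ref{model}, $\mathsf m(t)>0$ for large $t$. The first term in the series for $P$ is positive. Together with the convergence of the kernels this gives
\[
\mathsf m((M+1)t)\geq cM^{-p/2}\,\mathsf m(t)
\]
for large $M$ and $t\geq t(M)$, with $c>0$ independent of $M$. So $\mathsf m(t)=O(\ep^{p+\eta})$ holds for no $\eta>0$. But such a bound would follow from $a_{1,0}=0$.
\end{proof}

Finally we compare the degrees of $h_1$ and $h_2$.

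\begin{Prop}\label{gap}
For $k=4$ and $k=5$ we have $p_2-p_1>\mu$.
\end{Prop}

\begin{proof}
Let $z:=d^{-1/2}\sum x_j$, and let $x'$ be the component of $x$ with coordinate sum $0$, measured in the standard norm. Equip $\cC$ with the metric $|x'|^2+z^2/s$, and denote by $\nu_n(s)$ the corresponding numbers $\nu_n$. Our metric belongs to $s=1/k$.

The $\nu_n(s)^2$ are the min-max values of the quotient $\int|\nabla v|^2/\int v^2r^{-2}$ for functions $v$ that are homogeneous of degree $1-d/2$ and vanish on $\partial\cC$, the integrals being taken modulo dilations. Write $v=z^{1-d/2}f(y)$ with $y=x'/z$. Then $y$ ranges over a simplex on which $|y|^2\leq d-1$. The numbers $\lambda_n(s):=s\nu_n(s)^2$ are the min-max values of $(E_0+sE_1)/M_s$, where
\[
E_0=\int|\nabla f|^2,\qquad E_1=\int\Big(y\cdot\nabla f+\Big(\frac d2-1\Big)f\Big)^2,\qquad M_s=\int\frac{f^2}{1+s|y|^2}.
\]
Integration by parts shows $E_1\leq\int(y\cdot\nabla f)^2\leq(d-1)E_0$. It follows that
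\begin{equation}\label{mono}
\Big(\frac{1+(d-1)s}{1+(d-1)s'}\Big)^2\lambda_n(s')\leq\lambda_n(s)\leq\lambda_n(s'),\qquad s\leq s' .
\end{equation}

The squared cosine of the angle between the walls $x_1=0$ and $x_1=x_2$ is $d/(2(d-1+s))$. The other angles of $\cC$ are $\pi/2$ or $\pi/3$. For $d=3,4$ and $s_0:=1-d(\sqrt5-2)$, the cone $\cC$ is therefore a chamber of the reflection group of type $\mathrm H_d$. The degrees of these groups are $2,6,10$ and $2,12,20,30$. By \cite{BB} the Dirichlet eigenfunctions are then the anti-invariant spherical harmonics. Their two lowest degrees are $15,21$ for $d=3$ and $60,72$ for $d=4$.

Let $d=3$. Then $s_0=7-3\sqrt5=0.29179\dots$, $\nu_1(s_0)=15.5$ and $\nu_2(s_0)=21.5$. From \eqref{mono} we get $\nu_1(1/4)<16.75$ and $\nu_2(1/4)>21.99$. On the other hand, $\mu<5.11$.

Let $d=4$. Then $s_0=9-4\sqrt5=0.05572\dots$ and $\lambda_2(s_0)=73^2s_0>296.9$. Hence $E_0+s_0E_1\geq296.9\,M_{s_0}$ on a subspace of codimension $1$. The simplex lies in a chamber of type $\mathrm A_3$ in $\R^3$, for which Hardy's inequality reads $E_0\geq(13/2)^2\int f^2|y|^{-2}$. We combine these two inequalities with the weights $0.98$ and $0.02$. For $\tau:=|y|^2\leq3$ we have
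\[
\Big(1+\frac\tau5\Big)\Big(\frac{290}{1+s_0\tau}+\frac{0.84}\tau\Big)\geq290+34.8\,\tau+\frac{0.84}\tau>300 .
\]
Thus $\lambda_2(1/5)\geq300$, i.e.\ $\nu_2(1/5)>38.72$.

For an upper bound of $\nu_1(1/5)$ we use that $2(\nu_1+1)$ is the lowest Dirichlet eigenvalue of $-\Delta+r^2$ in $\cC$. By scaling, $(\nu_1+1)^2\leq\|\nabla\psi\|^2\|r\psi\|^2$ for every antisymmetric $\psi\in H^1_0(K)$ with $\|\psi\|=1$. Let $\psi$ be the normalised determinant formed from the first four odd Hermite functions $\psi_0,\dots,\psi_3$, normalised on the half-axis. Then
\[
\psi_i'(0)^2=4\pi^{-1/2}b_i,\qquad(b_i)=\Big(1,\frac32,\frac{15}8,\frac{35}{16}\Big).
\]
Green's formula, applied to the commutators of $-\partial^2+x^2$ with $x$ and with $\partial$, gives
\[
\langle\psi_i,x\psi_j\rangle=\frac{\psi_i'(0)\psi_j'(0)}{2(1-4(i-j)^2)},\qquad\langle\psi_i,\psi_j'\rangle=2(j-i)\langle\psi_i,x\psi_j\rangle .
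\]
We have $\sum\|\partial_j\psi\|^2=\sum\|x_j\psi\|^2=18$. With $\delta_{ij}':=4(i-j)^2$ we find
\begin{align*}
\Big\|\sum x_j\psi\Big\|^2&=18+\frac8\pi\sum_{i<j}b_ib_j\Big(1-\frac1{(\delta_{ij}'-1)^2}\Big)=18+\frac8\pi\cdot14.798\ldots<55.69,\\
\Big\|\sum\partial_j\psi\Big\|^2&=18-\frac8\pi\sum_{i<j}\frac{b_ib_j\,\delta_{ij}'}{(\delta_{ij}'-1)^2}=18-\frac8\pi\cdot4.170\ldots>7.37 .
\end{align*}
Hence $(\nu_1+1)^2\leq(18-7.37/5)(18+55.69)<34.9^2$. It follows that $p_2-p_1=\nu_2-\nu_1>4.8$, whereas $\mu<4.77$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} Y. Andr\'e, \emph{$G$-Functions and Geometry}, Vieweg, Braunschweig, 1989.

\bibitem{BS} R. Ba\~nuelos and R. G. Smits, \emph{Brownian motion in cones}, Probab. Theory Related Fields \textbf{108} (1997), 299--319.

\bibitem{BB} P. B\'erard and G. Besson, \emph{Spectres et groupes cristallographiques II: domaines sph\'eriques}, Ann. Inst. Fourier \textbf{30} (1980), 237--248.

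\bibitem{BPRT} B. Bogosel, V. Perrollaz, K. Raschel and A. Trotignon, \emph{3D positive lattice walks and spherical triangles}, J. Combin. Theory Ser. A \textbf{172} (2020), 105189.

\bibitem{BRS} A. Bostan, K. Raschel and B. Salvy, \emph{Non-D-finite excursions in the quarter plane}, J. Combin. Theory Ser. A \textbf{121} (2014), 45--63.

\bibitem{BX} M. Bousquet-M\'elou and G. Xin, \emph{On partitions avoiding 3-crossings}, S\'em. Lothar. Combin. \textbf{54} (2006), Art. B54e.

\bibitem{BEMY} S. Burrill, S. Elizalde, M. Mishna and L. Yen, \emph{A generating tree approach to $k$-nonnesting partitions and permutations}, Ann. Comb. \textbf{20} (2016), 453--485.

\bibitem{CDDSY} W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and C. H. Yan, \emph{Crossings and nestings of matchings and partitions}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1555--1575.

\bibitem{DS} J. Dahne and B. Salvy, \emph{Computation of tight enclosures for Laplacian eigenvalues}, SIAM J. Sci. Comput. \textbf{42} (2020), A3210--A3232.

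\bibitem{Dau} M. Dauge, \emph{Elliptic Boundary Value Problems on Corner Domains}, Lecture Notes in Math. 1341, Springer, Berlin, 1988.

\bibitem{DW} D. Denisov and V. Wachtel, \emph{Random walks in cones}, Ann. Probab. \textbf{43} (2015), 992--1044.

\bibitem{ENR} A. Elvey Price, A. Nessmann and K. Raschel, \emph{Logarithmic terms in discrete heat kernel expansions in the quadrant}, arXiv:2309.15209.

\bibitem{FW} G. E. Forsythe and W. R. Wasow, \emph{Finite-Difference Methods for Partial Differential Equations}, Wiley, New York, 1960.

\bibitem{GW} Th. Gallay and C. E. Wayne, \emph{Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^2$}, Arch. Ration. Mech. Anal. \textbf{163} (2002), 209--258.

\bibitem{GSS} J. B. Gil, B.-W. Schulze and J. Seiler, \emph{Cone pseudodifferential operators in the edge symbolic calculus}, Osaka J. Math. \textbf{37} (2000), 221--260.

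\bibitem{HJR} L. Hillairet, H. Jenne and K. Raschel, \emph{Lattice walks confined to an octant in dimension 3: (non-)rationality of the second critical exponent}, arXiv:2112.03567.

\bibitem{Ken} R. Kenyon, \emph{The Laplacian and Dirac operators on critical planar graphs}, Invent. Math. \textbf{150} (2002), 409--439.

\bibitem{Kon} V. A. Kondratiev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 209--292.

\bibitem{Mer} Ch. Mercat, \emph{Exponentials form a basis of discrete holomorphic functions on a compact}, Bull. Soc. Math. France \textbf{132} (2004), 305--326.

\bibitem{Ras} K. Raschel, \emph{Random walks in the quarter plane, discrete harmonic functions and conformal mappings}, Stochastic Process. Appl. \textbf{124} (2014), 3147--3178.

\bibitem{SW} B.-W. Schulze and Y. Wei, \emph{The Mellin-edge quantisation for corner operators}, arXiv preprint, January 2012.

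\end{thebibliography}
\end{document}
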